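\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}

\title[A short proof of transverse instability]{A short proof that small finite-depth
Stokes waves are transversally unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, free of computer assistance, of the theorem of Jiao, Rodrigues,
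Sun and Yang: at every finite depth, small Stokes waves are unstable to
three-dimensional perturbations, at a rate quadratic in the amplitude.

\smallskip
\noindent{\bf Keywords:} gravity water waves; Stokes waves; spectral instability;
four-wave resonance; analytic continuation.

\smallskip
\noindent{\bf 2020 MSC:} 76B15, 35B35, 35C07, 35B10, 37K45.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stability of Stokes waves, the planar periodic traveling waves of
an irrotational, incompressible and inviscid fluid lying over a flat bottom and subject to
gravity. General background on the equations may be found in \cite{Lannes}. Our purpose is
to give a simple proof of the following result of Jiao, Rodrigues, Sun and Yang
\cite{JRSY}. Its precise form is Theorem~\ref{th:final} together with
Corollary~\ref{c:linear}.

\begin{theorem}\label{th:main}
For every finite depth and every wavelength, Stokes waves of small enough amplitude
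$\eps\neq0$ are spectrally and linearly unstable to three-dimensional perturbations, with
exponential growth rate bounded below by a positive multiple of $\eps^2$.
\end{theorem}

Once gravity and depth are scaled to one, small Stokes waves depend only on $\eps$ and on
their wave number $\kappa$. The difficulty in Theorem~\ref{th:main} is to reach
\emph{every} $\kappa$. The Benjamin--Feir instability, proved in \cite{BM} and fully
described in \cite{BMV}, requires $\kappa$ to exceed a threshold close to $1.363$. The
longitudinal high-frequency instabilities of \cite{HY,BCMV,HHY} and the purely transverse
instability of \cite{CNS} occur when some index is nonzero, and this leaves exceptional
values of $\kappa$ undecided.

To our knowledge the only proof covering all $\kappa$ is that of \cite{JRSY}. It works on
the curve of four-wave resonances of Phillips \cite{Phillips}, whose role in the
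instability of Stokes waves goes back to \cite{Zakharov,McLean}. Following \cite{NRS},
Kato's perturbation theory is used there to attach to each point of this curve an index
$\Gamma$, whose non-vanishing implies instability. The index is computed from the
second-order Stokes expansion and then expanded in the long-wave limit. The leading
coefficient vanishes at $\kappa\approx0.3803$, so a further coefficient is computed, and
interval arithmetic shows that the two have no common zero.

We use the same resonance. The main differences are as follows.
\begin{enumerate}
\item The non-vanishing of $\Gamma$ is obtained by counting powers, through one argument
valid for all $\kappa$. No numerical evaluation is involved, and the values of the
second-order Stokes coefficients are never needed.
\item The spectral reduction is a single Schur complement for a scalar symmetric
operator. Riesz projectors, transformation functions, dual bases and conformal
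coordinates are not used.
\item The conclusion is somewhat stronger. It holds at all but finitely many points of
the resonance curve, and not only near the origin.
\end{enumerate}

Let us describe the main idea. We parametrize the resonance curve by the frequency shift
$s$ of the two side bands, which ranges in a bounded set. The index has the form
\[
\Gamma=b-\frac{b_+\,b_-}{t_0}\,,
\]
where $b$ is the direct coupling of the side bands, $b_\pm$ are their couplings with one
intermediate mode, and $t_0$ measures how far that mode is from resonance. These four
quantities depend on the transverse wave number only through its square. They extend
analytically to \emph{all} real $s$, large values of $s$ corresponding to imaginary
transverse wave numbers. As $s\to+\infty$ one sees that
\[
t_0=\cO(1)\,,\qquad b=\cO(s^6)\,,\qquad b_\pm\sim2s^4\,.
\]
Hence $t_0\Gamma\sim-4s^8$, whatever $\kappa$ is, and $\Gamma$ has only finitely many
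zeros on the physical curve. Only an explicit scalar formula is continued. The spectral
problem itself is always considered at real wave numbers.

Several ingredients come from earlier work. In deep water, Berti, Maspero and Radakovic
\cite{BMR} use analyticity along resonance curves to reduce the non-vanishing of an index
to a computation at a single point. In \cite{BCMV,CNS} an analytic index is shown to be
nontrivial by an asymptotic analysis, but the parameter sent to a limit is the depth,
which is why exceptional depths remain. The Lyapunov--Schmidt method was applied to the
spectrum of Stokes waves in \cite{NS}, and we expand the Dirichlet--Neumann operator by the
recursion of Craig and Sulem \cite{CS}. What we believe to be new is the continuation
beyond the physical curve, at fixed depth.

Our argument does not locate the zeros of $\Gamma$. In particular it does not settle the
question, raised in \cite{HY,JRSY}, of a purely two-dimensional instability at every depth.

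Section~\ref{s:background} recalls the setting, including the two classical facts that we
quote (the existence of Stokes waves and the form of the linearized equations), and
introduces the scalar operator. Section~\ref{s:zero} studies the resonance curve.
Section~\ref{s:index} defines the index, shows that it does not vanish identically, and
concludes.

\section{Preliminary background}\label{s:background}

\subsection{The equations}

We scale gravity and depth to one, so that the fluid occupies $\{-1<z<\eta(x,y,t)\}$. Let
$\psi$ be the trace of the velocity potential on the surface. In a frame moving with speed
$c$ in the $x$-direction, the equations read \cite{Zakharov,CS}
\begin{equation}\label{e:ww}
\begin{aligned}
\partial_t\eta&=c\,\partial_x\eta+G[\eta]\psi\,,\\
\partial_t\psi&=c\,\partial_x\psi-\eta-\frac12|\nabla\psi|^2
+\frac{(G[\eta]\psi+\nabla\eta\cdot\nabla\psi)^2}{2(1+|\nabla\eta|^2)}\,.
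\end{aligned}
\end{equation}
Here $\nabla=(\partial_x,\partial_y)$ and
$G[\eta]\psi=(\partial_z\phi-\nabla\eta\cdot\nabla\phi)|_{z=\eta}$, where $\phi$ is the
harmonic extension of $\psi$ such that $\partial_z\phi|_{z=-1}=0$.

\subsection{Wave profiles}

We fix $\kappa>0$ for the whole paper, and set
\[
F(r):=r\sqrt{\frac{\tanh r}{r}}\quad(r\in\R)\,,\qquad
\omega:=F(\kappa)\,,\qquad c_0:=\frac{\omega}{\kappa}\,,\qquad
\T:=\R/\tfrac{2\pi}{\kappa}\Z\,.
\]
The next result goes back to Struik \cite{Struik}. As stated, it is contained in
\cite[Theorem~2.1]{BMV}, up to a change of length scale.

\begin{proposition}[Stokes waves]\label{p:Stokes}
For small real $\eps$, system \eqref{e:ww} with $c=c_\eps$ has a smooth real steady
solution $(\eta_\eps,\psi_\eps)$ depending only on $x\in\T$. For every $m$, the map
$\eps\mapsto(\eta_\eps,\psi_\eps,c_\eps)\in H^m(\T)\times H^m(\T)\times\R$ is analytic
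near $0$, and
\[
\eta_\eps=\eps\cos(\kappa x)+\cO(\eps^2)\,,\qquad
\psi_\eps=\eps\,\omega^{-1}\sin(\kappa x)+\cO(\eps^2)\,,\qquad
c_\eps=c_0+\cO(\eps^2)\,.
\]
\end{proposition}

\subsection{Bloch symbols}

\subsubsection*{The linearized operator}
Set
\[
B_\eps:=\frac{(\psi_\eps'-c_\eps)\,\eta_\eps'}{1+(\eta_\eps')^2}\,,\qquad
v_\eps:=c_\eps-\psi_\eps'+B_\eps\eta_\eps'\,,\qquad
a_\eps:=1-v_\eps B_\eps'\,.
\]
In the good unknown $W=(\delta\eta,\delta\psi-B_\eps\delta\eta)$, the linearization of
\eqref{e:ww} about the Stokes wave is $\partial_tW=L^\eps W$, with
\[
L^\eps:=\begin{pmatrix}\partial_x(v_\eps\,\cdot\,)&G[\eta_\eps]\\
-a_\eps&v_\eps\partial_x\end{pmatrix};
\]
see \cite[Chapters~3 and~4]{Lannes}. We consider $L^\eps$ on
$X:=L^2(\R^2)\times H^{1/2}(\R^2)$ with its maximal domain, which contains
$H^1(\R^2)\times H^2(\R^2)$. This is the operator of \cite{JRSY}, up to constant rescalings
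of time and of the second unknown. Proposition~\ref{p:Stokes} gives
$B_\eps=\eps\,\omega\sin(\kappa x)+\cO(\eps^2)$, and thus
\begin{equation}\label{e:va}
v_\eps=c_0-\eps\,c_0^{-1}\cos(\kappa x)+\cO(\eps^2)\,,\qquad
a_\eps^{-1}=1+\eps\,\omega^2\cos(\kappa x)+\cO(\eps^2)\,.
\end{equation}

Let $p=(\xi,\ell)\in\R^2$ and $D:=-i\partial_x+\xi$. On functions of the form
$e^{i(\xi x+\ell y)}U(x)$, with $U$ defined on $\T$, the operator $L^\eps$ acts through its
Bloch symbol
\[
L^\eps_p:=\begin{pmatrix}iD\,v_\eps&G^\eps_p\\-a_\eps&i\,v_\eps D\end{pmatrix},
\qquad\text{with domain }H^1(\T)\times H^{3/2}(\T)\,.
\]
Here functions stand for multiplication operators, and
$G_p^\eps u:=(\partial_z\phi-i\eta_\eps'D\phi)|_{z=\eta_\eps}$, where $\phi$ is periodic
in $x$ and solves
\begin{equation}\label{e:elliptic}
(\partial_z^2-D^2-\ell^2)\phi=0\ \text{ for }-1<z<\eta_\eps\,,\qquad
\partial_z\phi|_{z=-1}=0\,,\qquad\phi|_{z=\eta_\eps}=u\,.
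\end{equation}

We normalize the inner product of $L^2(\T)$, linear in its second argument, so that the
functions $e_n:=e^{in\kappa x}$ are orthonormal. For an operator $A$ we write
$A_{m,n}:=\langle e_m,Ae_n\rangle$. A superscript $(j)$ denotes the coefficient of $\eps^j$
in a Taylor expansion. Finally we set
\[
k_n:=\xi+n\kappa\,,\qquad r_n:=\sqrt{k_n^2+\ell^2}\,,\qquad
g_n:=F(r_n)^2=r_n\tanh r_n\,,
\]
and we note that
\begin{equation}\label{e:r}
r_{\pm1}^2=\kappa^2\pm2\kappa\xi+r_0^2\,,\qquad
k_0k_{\pm1}+\ell^2=r_0^2\pm\kappa\xi\,.
\end{equation}

\subsubsection*{The Dirichlet--Neumann symbol}

\begin{lemma}\label{l:DN}
The operator $G_p^\eps:H^{3/2}(\T)\to H^{1/2}(\T)$ is symmetric in $L^2(\T)$, and it is
analytic in $(p,\eps)$ near any point $(p_*,0)$. Moreover $G^{(0)}e_n=g_ne_n$, the entry
$G^{(1)}_{m,n}$ vanishes unless $|m-n|=1$, and
\begin{align}
G^{(1)}_{m,n}&=\tfrac12\,(k_mk_n+\ell^2-g_mg_n)\qquad\text{if }|m-n|=1\,,\label{e:G1}\\
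G^{(2)}_{-1,1}&=\beta_0\,(r_0^2-\kappa^2-g_{-1}g_1)+\tfrac14\,g_{-1}g_0g_1
-\tfrac18\,(r_1^2g_{-1}+r_{-1}^2g_1)\,,\label{e:G2}
\end{align}
where $\beta_0$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Symmetry follows from Green's formula. The change of variable
$z\mapsto(z-\eta_\eps)/(1+\eta_\eps)$ maps the fluid domain onto
$\Sigma:=\T\times(-1,0)$. It turns the three left-hand sides of \eqref{e:elliptic} into an
operator
\[
H^2(\Sigma)\to L^2(\Sigma)\times H^{1/2}(\T)\times H^{3/2}(\T)
\]
that is analytic in $(p,\eps)$. At $\eps=0$ this is the usual mixed boundary value problem
in a flat strip, which is an isomorphism. So the inverse is analytic near $(p_*,0)$, and
therefore so is $G_p^\eps$.

For the expansion, let
\[
h_n(z):=\frac{\cosh(r_n(1+z))}{\cosh r_n}
=1+g_nz+\tfrac12r_n^2z^2+\tfrac16r_n^2g_nz^3+\cdots\,.
\]
The function $h_n(z)e_n(x)$ satisfies the first two equations of \eqref{e:elliptic}, hence
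\[
G_p^\eps\big(h_n(\eta_\eps)e_n\big)
=\big(h_n'(\eta_\eps)-ik_n\eta_\eps'\,h_n(\eta_\eps)\big)e_n\,.
\]
Write $\eta_\eps=\eps\eta_1+\eps^2\eta_2+\cO(\eps^3)$ and compare powers of $\eps$. This
gives $G^{(0)}e_n=g_ne_n$, $G^{(1)}=Q[\eta_1]$ and
\[
G^{(2)}e_n=Q[\eta_2]e_n-g_nG^{(1)}(\eta_1e_n)-\tfrac12r_n^2\,G^{(0)}(\eta_1^2e_n)
+g_n\big(\tfrac12r_n^2\eta_1^2-ik_n\eta_1\eta_1'\big)e_n\,,
\]
where $Q[f]e_n:=(r_n^2f-ik_nf')e_n-g_nG^{(0)}(fe_n)$. The entries of $Q[f]$ are
\[
Q[f]_{m,n}=\langle e_{m-n},f\rangle\,(k_mk_n+\ell^2-g_mg_n)\,.
\]
Since $\eta_1=\cos(\kappa x)$, we obtain the claims on $G^{(1)}$, and
\[
G^{(2)}_{-1,1}=Q[\eta_2]_{-1,1}-\tfrac14g_1(r_0^2-\kappa\xi-g_{-1}g_0)
-\tfrac18r_1^2g_{-1}+g_1\big(\tfrac18r_1^2-\tfrac14\kappa k_1\big)\,.
\]
By \eqref{e:r}, this is \eqref{e:G2} with $\beta_0=\langle e_{-2},\eta_2\rangle$.
\end{proof}

\subsubsection*{A scalar eigenvalue problem}
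We write eigenvalues as $i\sigma$, with $\sigma=c_0\xi-s$ and $s\in\C$, and we eliminate
the surface elevation. Define
\[
T(p,s,\eps):=G_p^\eps-(Dv_\eps-\sigma)\,a_\eps^{-1}(v_\eps D-\sigma)
\ :\ H^2(\T)\to L^2(\T)\,.
\]
This operator is analytic in $(p,s,\eps)$, and it is symmetric when $s$ is real. For
$u\in H^2(\T)$,
\begin{equation}\label{e:LT}
(L_p^\eps-i\sigma)\,U=\begin{pmatrix}T(p,s,\eps)u\\0\end{pmatrix},\qquad\text{where }
U:=\begin{pmatrix}i\,a_\eps^{-1}(v_\eps D-\sigma)u\\u\end{pmatrix}.
\end{equation}
Thus $i(c_0\xi-s)$ is an eigenvalue of $L^\eps_p$ whenever $T(p,s,\eps)$ has a kernel.

\begin{lemma}\label{l:T}
Let $s_n:=s+n\omega$. Then $T^{(0)}e_n=t_ne_n$ with $t_n:=g_n-s_n^2$, the entry
$T^{(1)}_{m,n}$ vanishes unless $|m-n|=1$, and
\begin{align}
T^{(1)}_{m,n}&=G^{(1)}_{m,n}-\tfrac12\omega^2s_ms_n+\tfrac1{2c_0}(k_ms_n+k_ns_m)
\qquad\text{if }|m-n|=1\,,\label{e:T1}\\
T^{(2)}_{-1,1}&=G^{(2)}_{-1,1}-\beta_1s_{-1}s_1-\beta_2(k_{-1}s_1+k_1s_{-1})
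-\beta_3k_{-1}k_1\,,\label{e:T2}
\end{align}
where $\beta_1,\beta_2,\beta_3$ depend only on $\kappa$.
\end{lemma}

\begin{proof}
We have $v_\eps k_n-\sigma=s_n+(v_\eps-c_0)k_n$. Therefore
\[
(G_p^\eps-T)_{m,n}=\Big\langle e_{m-n},\
a_\eps^{-1}\big(s_m+(v_\eps-c_0)k_m\big)\big(s_n+(v_\eps-c_0)k_n\big)\Big\rangle\,.
\]
It remains to expand in $\eps$, using \eqref{e:va}. The constant $\beta_j$ is the
coefficient of $\eps^2$ in $\langle e_{-2},a_\eps^{-1}(v_\eps-c_0)^{j-1}\rangle$.
\end{proof}

\section{The spectrum at zero amplitude}\label{s:zero}

\subsection{The resonance curve}

We begin with the properties of the dispersion relation.

\begin{lemma}\label{l:F}
The function $F$ is an odd increasing analytic diffeomorphism of $\R$, and $F''<0$ on
$(0,\infty)$. Its inverse $K:=F^{-1}$ satisfies $K''(\omega)>0$, the function $K^2$ is
convex on $\R$, and $K(t)^2=t^4+o(1)$ as $|t|\to\infty$.
\end{lemma}

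\begin{proof}
Write $\tau=\tanh$. We have $F'(0)=1$ and, for $r>0$,
\[
2FF'=\tau+r\tau'>0\,,\qquad 4F^3F''=2r^2\tau\tau''-(\tau-r\tau')^2<0\,.
\]
As $F$ is odd and unbounded, the claims on $F$ follow. Hence $K$ is odd and $K''>0$ on
$(0,\infty)$, so that $(K^2)''=2(K')^2+2KK''>0$ on $\R$. Lastly
$F(r)^4=r^2-r^2/\cosh^2r=r^2+o(1)$ as $|r|\to\infty$.
\end{proof}

The resonance curve, without its points on the axis $\ell=0$, is
\[
\cC:=\{\,p=(\xi,\ell)\,;\ \ell\neq0\,,\ R(p)=0\,\}\,,\qquad
R(p):=F(r_1)+F(r_{-1})-2\omega\,.
\]
For $p\in\cC$ we let $S(p)\in(-\omega,\omega)$ be the number such that
$F(r_{\pm1})=\omega\pm S(p)$. The next lemma says that $T(p,S(p),0)$ has a kernel of
dimension exactly two.

\begin{lemma}\label{l:kernel}
If $p\in\cC$ and $s=S(p)$, then $t_n=0$ if and only if $n=\pm1$.
\end{lemma}

\begin{proof}
Since $\ell\neq0$, we have $|r_{n+1}-r_n|<\kappa$. By concavity $F$ is subadditive on
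$[0,\infty)$, so
\[
|F(r_{n+1})-F(r_n)|\leq F(|r_{n+1}-r_n|)<\omega=s_{n+1}-s_n\,.
\]
The sequences $s_n-F(r_n)$ and $s_n+F(r_n)$ are therefore strictly increasing. The first
vanishes at $n=1$, the second vanishes at $n=-1$, and their product is $-t_n$.
\end{proof}

\subsection{Parametrization by the frequency shift}

We define three analytic functions of $s\in\R$ by
\begin{gather*}
\Xi(s):=\frac{K(\omega+s)^2-K(\omega-s)^2}{4\kappa}\,,\qquad
P(s):=\frac{K(\omega+s)^2+K(\omega-s)^2}{2}-\kappa^2\,,\\
\Lambda(s):=P(s)-\Xi(s)^2\,.
\end{gather*}
Since $K^2$ is convex and $K(\omega)=\kappa$, we have $P\geq0$ on $\R$. By \eqref{e:r},
if $\ell\neq0$ and $|s|<\omega$, then
\begin{equation}\label{e:param}
p\in\cC\ \text{ and }\ S(p)=s\qquad\Longleftrightarrow\qquad
\xi=\Xi(s)\ \text{ and }\ \ell^2=\Lambda(s)\,.
\end{equation}
In particular, $S$ takes each value at most twice on $\cC$.

\begin{lemma}\label{l:curve}
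There is an odd analytic function $\xi_+$, defined near $0$ and with $\xi_+'(0)>0$, such
that $(\xi_+(\ell),\ell)\in\cC$ for all small $\ell\neq0$. Moreover $\partial_\xi R\neq0$
at all but finitely many points of $\cC$.
\end{lemma}

\begin{proof}
The function $\Xi$ is odd, $\Lambda$ is even, and
\[
\Xi(s)=K'(\omega)\,s+\cO(s^3)\,,\qquad\Lambda(s)=\kappa K''(\omega)\,s^2+\cO(s^4)\,.
\]
Thus $s\mapsto s\sqrt{\Lambda(s)/s^2}$ is an odd analytic diffeomorphism near $0$.
Composing $\Xi$ with its inverse gives $\xi_+$.

Since $\Lambda$ is not constant, $\Lambda'$ has finitely many zeros in $[-\omega,\omega]$.
Differentiating $R(\Xi(s),\pm\sqrt{\Lambda(s)})=0$ yields, on $\cC$,
\[
\Xi'(s)\,\partial_\xi R=-\frac{\Lambda'(s)}{2}
\left(\frac{F'(r_1)}{r_1}+\frac{F'(r_{-1})}{r_{-1}}\right).
\]
The last factor is positive, so $\partial_\xi R\neq0$ wherever $\Lambda'(s)\neq0$.
\end{proof}

\section{The instability index}\label{s:index}

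\subsection{Definition and instability criterion}

\begin{definition}
For $p\in\cC$ we set
\[
\Gamma(p):=T^{(2)}_{-1,1}-\frac{T^{(1)}_{-1,0}\,T^{(1)}_{0,1}}{t_0}\,,
\]
all terms being evaluated at $(p,S(p))$. Note that $t_0\neq0$ by Lemma~\ref{l:kernel}.
\end{definition}

\begin{proposition}\label{p:criterion}
Let $p_*\in\cC$ satisfy $\Gamma(p_*)\neq0$ and $\partial_\xi R(p_*)\neq0$, and set
\[
s_*:=S(p_*)\,,\qquad\gamma:=\frac{|\Gamma(p_*)|}{2\sqrt{\omega^2-s_*^2}}>0\,.
\]
Then there is a point $\theta_*=(\vartheta,0)\in\R^2$ such that, for $(\theta,\eps)$ near
$(\theta_*,0)$, the symbol $L^\eps_{p_*+\eps^2\theta}$ has an eigenvalue $\lambda$ and an
eigenvector $U\in H^1(\T)\times H^2(\T)$, both analytic in $(\theta,\eps)$, with
\[
\operatorname{Re}\lambda=\eps^2\big(\gamma+\cO(|\eps|+|\theta-\theta_*|)\big)\,.
\]
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection on the span of $(e_1,e_{-1})$, and let
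$\Pi':=I-\Pi$. At $(p_*,s_*,0)$ the operator $T':=\Pi'T\Pi'$ is an isomorphism from
$\Pi'H^2$ to $\Pi'L^2$, by Lemma~\ref{l:kernel} and because $t_n\sim-\omega^2n^2$ as
$|n|\to\infty$. It remains so nearby, and the $2\times2$ matrix
\[
M(p,s,\eps):=\Pi T\Pi-\Pi T\Pi'\,(T')^{-1}\,\Pi'T\Pi
\]
is analytic, and Hermitian when $s$ is real. If $Mw=0$ and $w\neq0$, then
$u:=w-(T')^{-1}\Pi'Tw$ is a nonzero element of $\ker T$.

By Lemma~\ref{l:T}, $T^{(0)}$ is diagonal and $\Pi T^{(1)}\Pi=0$. Hence
\[
M=\begin{pmatrix}t_1&0\\0&t_{-1}\end{pmatrix}+\eps^2N+\cO(\eps^3)\,,\qquad
N_{m,n}=T^{(2)}_{m,n}-\sum_{j\neq\pm1}\frac{T^{(1)}_{m,j}\,T^{(1)}_{j,n}}{t_j}\,.
\]
Only $j=0$ contributes to $N_{-1,1}$. At $(p_*,s_*)$ the matrix $N$ is therefore Hermitian,
with $N_{-1,1}=\Gamma:=\Gamma(p_*)$.

Now put $p=p_*+\eps^2\theta$ and $s=s_*+\eps^2\nu$, with $(\theta,\nu)\in\R^2\times\C$.
The entries $t_{\pm1}=F(r_{\pm1})^2-(\omega\pm s)^2$ vanish at $(p_*,s_*)$. So
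$\widetilde M:=\eps^{-2}M$ extends analytically to $\eps=0$, where it equals
\[
\begin{pmatrix}2(\omega+s_*)\big(f_+(\theta)-\nu\big)&\overline\Gamma\\[3pt]
\Gamma&2(\omega-s_*)\big(f_-(\theta)+\nu\big)\end{pmatrix}.
\]
Here $f_\pm$ are the real affine functions
\[
f_\pm(\theta):=\theta\cdot\nabla_p\big(F(r_{\pm1})\big)
+\frac{N_{\pm1,\pm1}}{2(\omega\pm s_*)}\,,
\]
with coefficients evaluated at $(p_*,s_*)$. At $\eps=0$, the equation
$\det\widetilde M=0$ thus reads
\begin{equation}\label{e:char}
\Big(\nu-\frac{f_+-f_-}{2}\Big)^2=\Big(\frac{f_++f_-}{2}\Big)^2-\gamma^2\,.
\end{equation}
The linear part of $f_++f_-$ is $\theta\cdot\nabla R(p_*)$, and $\partial_\xi R(p_*)\neq0$.
So $f_++f_-$ vanishes at some point $\theta_*=(\vartheta,0)$. At that point
$f_+(\theta_*)+i\gamma$ is a simple root of \eqref{e:char}, and the implicit function
theorem continues it into an analytic root $\nu(\theta,\eps)$ of $\det\widetilde M$.

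The vector $w:=\widetilde M_{1,-1}e_1-\widetilde M_{1,1}e_{-1}$ then lies in the kernel of
$M$, and it is nonzero since $\Gamma\neq0$. Through $u$ and \eqref{e:LT} it provides an
analytic eigenvector for $\lambda=i(c_0\xi-s)$. Finally
$\operatorname{Re}\lambda=\eps^2\operatorname{Im}\nu(\theta,\eps)$.
\end{proof}

\subsection{Analytic continuation of the index}

Let $p\in\cC$ and $s=S(p)$. By \eqref{e:param},
\begin{equation}\label{e:subs}
\begin{gathered}
k_n=\Xi(s)+n\kappa\,,\qquad r_0^2=P(s)\,,\qquad r_{\pm1}^2=K(\omega\pm s)^2\,,\\
g_0=\sqrt{P(s)}\,\tanh\sqrt{P(s)}\,,\qquad g_{\pm1}=(s\pm\omega)^2\,.
\end{gathered}
\end{equation}
We now take \eqref{e:subs} as the \emph{definition} of its left-hand sides for every
$s\in\R$, whatever the sign of $\Lambda(s)$. All these functions are analytic on $\R$. For
$g_0$, this holds because $P\geq0$ and $x\mapsto\sqrt x\tanh\sqrt x$ is analytic on
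$(-\pi^2/4,\infty)$.

For $s\in\R$, let $t_0(s):=g_0-s^2$, let $b(s)$ be the right-hand side of \eqref{e:T2},
with $G^{(2)}_{-1,1}$ given by \eqref{e:G2}, and let
\begin{equation}\label{e:bpm}
b_\pm(s):=\frac12\Big(P\pm\kappa\Xi-g_0\,(s\pm\omega)^2-\omega^2s\,(s\pm\omega)\Big)
+\frac{2s\,\Xi\pm\omega\Xi\pm\kappa s}{2c_0}\,.
\end{equation}
By \eqref{e:r}, \eqref{e:G1} and \eqref{e:T1}, on $\cC$ we have
$b_\pm=T^{(1)}_{0,\pm1}=T^{(1)}_{\pm1,0}$. Therefore the function
\[
\Delta:=t_0\,b-b_+b_-
\]
is analytic on the whole of $\R$, and
\begin{equation}\label{e:Delta}
t_0\,\Gamma(p)=\Delta(S(p))\qquad\text{for }p\in\cC\,.
\end{equation}

\subsection{Asymptotics of the index}

\begin{proposition}\label{p:asymp}
As $s\to+\infty$, $\Delta(s)=-4s^8+\cO(s^7)$. Consequently $\Gamma$ has only finitely many
zeros on $\cC$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:F}, $K(\omega\pm s)^2=(s\pm\omega)^4+o(1)$. It follows that
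\[
\Xi=2c_0s^3+\cO(s)\,,\qquad P=s^4+\cO(s^2)\,,\qquad
g_0=\sqrt P+o(1)=s^2+\cO(1)\,.
\]
In particular $t_0=\cO(1)$.

In the first bracket of \eqref{e:bpm}, the terms of order $s^4$ in $P$ and in
$g_0(s\pm\omega)^2$ cancel, so this bracket is $\cO(s^3)$. Hence
\[
b_\pm=\frac{s\,\Xi}{c_0}+\cO(s^3)=2s^4+\cO(s^3)\,.
\]
For $n\in\{-1,0,1\}$ we have $s_n=\cO(s)$, $g_n=\cO(s^2)$, $k_n=\cO(s^3)$ and
$r_n^2=\cO(s^4)$. So every term of \eqref{e:G2} and \eqref{e:T2} is $\cO(s^6)$, and
$b=\cO(s^6)$. This proves the expansion of $\Delta$.

Being analytic on $\R$ and not identically zero, $\Delta$ has finitely many zeros in
$[-\omega,\omega]$. We conclude by \eqref{e:Delta}, since $S$ takes each value at most twice.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{th:final}
Let $\kappa>0$. For all but finitely many $(\xi,\ell)\in\cC$, there exist $\vartheta\in\R$
and $\gamma>0$ such that, for all small $\eps$, the Bloch symbol
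$L^\eps_{(\xi+\vartheta\eps^2,\,\ell)}$ has an eigenvalue of real part
$\gamma\eps^2+\cO(\eps^3)$. In particular, there is $\ell_*>0$ such that this holds at
$(\xi_+(\ell),\ell)$ for every $\ell$ with $0<|\ell|\leq\ell_*$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:curve} and Proposition~\ref{p:asymp}, Proposition~\ref{p:criterion} applies
at all but finitely many points of $\cC$. We use it with $\theta=\theta_*$. The exceptional
points are finite in number and have $\ell\neq0$, so they do not lie on the arc of
Lemma~\ref{l:curve} when $|\ell|$ is small enough.
\end{proof}

\begin{remark}
The last assertion is the main theorem of \cite{JRSY}. There the Floquet exponent is an
analytic function of $\eps$ starting from $\xi_+(\ell)$, defined through an auxiliary basis
so as to lie at the center of the unstable band. Here it is
$\xi_+(\ell)+\vartheta\eps^2$, which is that center to order $\eps^2$. Indeed,
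\eqref{e:char} has non-real roots exactly when $|f_++f_-|<2\gamma$.
\end{remark}

It remains to pass from Bloch symbols to localized perturbations, which we do by the usual
wave-packet argument. This completes the proof of Theorem~\ref{th:main}.

\begin{corollary}\label{c:linear}
For every $\kappa>0$ there exist positive $\gamma_*$ and $\eps_*$ such that the following
holds when $0<|\eps|\leq\eps_*$. The spectrum of $L^\eps$ on $X$ contains a point of real
part at least $\gamma_*\eps^2$, and the equation $\partial_tW=L^\eps W$ has a nonzero
solution $W\in C^1(\R;H^1(\R^2)\times H^2(\R^2))$ such that
\[
\|W(t)\|_X\geq e^{\gamma_*\eps^2t}\,\|W(0)\|_X\qquad\text{for all }t\geq0\,.
\]
\end{corollary}

\begin{proof}
Choose a point $p_*$ at which Proposition~\ref{p:criterion} applies, set
$\gamma_*:=\gamma/2$, and fix a small $\eps\neq0$. The proposition provides a closed disc
$\Omega\subset\R^2$, of diameter less than $\kappa$, and eigenpairs $(\lambda_p,U_p)$ of
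$L_p^\eps$ that are continuous in $p\in\Omega$ and satisfy
$\operatorname{Re}\lambda_p\geq\gamma_*\eps^2$. For $f\in C(\Omega)$, set
\[
\cW[f](x,y):=\int_\Omega f(p)\,e^{i(\xi x+\ell y)}\,U_p(x)\,dp\,.
\]
The discs $\Omega+(n\kappa,0)$, $n\in\Z$, are disjoint. Plancherel's theorem therefore
shows that $\cW$ is bounded from $C(\Omega)$ to $H^1(\R^2)\times H^2(\R^2)$, and that
\begin{equation}\label{e:Plancherel}
\|\cW[f]\|_X^2=\int_\Omega|f(p)|^2\rho(p)\,dp
\end{equation}
for a positive continuous weight $\rho$ independent of $f$. The same superposition of the
solutions of \eqref{e:elliptic} is the harmonic extension of the second component of
$\cW[f]$. Hence $L^\eps\cW[f]=\cW[\lambda f]$.

By \eqref{e:Plancherel}, $W(t):=\cW[e^{t\lambda}]$ is a solution with the required growth.
If $f\neq0$ is supported in a shrinking neighborhood of the center $p_0$ of $\Omega$, then
\eqref{e:Plancherel} also gives
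$\|(L^\eps-\lambda_{p_0})\cW[f]\|_X=o(\|\cW[f]\|_X)$. Thus $\lambda_{p_0}$ belongs to the
spectrum of $L^\eps$.
\end{proof}

\end{document}
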